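\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cF{\mathcal{F}}

\title{Boundary Crossing in Convex Domains:\\ A Berry--Esseen Theorem via Concentration Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multivariate normal approximation is carried from the endpoint of a random walk to its whole path. For $n$ i.i.d.\ standardized $k$-dimensional random vectors $\xi_i$, we show that the probability that the normalized partial sums stay in a convex set differs from its Brownian counterpart by at most $ck^{1/4}\log(2k)\,\E|\xi_1|^3/\sqrt n$. The set need not be smooth or bounded, it may move at bounded speed, and $c$ depends only on that speed. This is a multivariate form of Nagaev's boundary crossing theorem. We also obtain a fourth moment bound. Both bounds hold for a class of martingales, in which the exponent $1/4$ is optimal.
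\end{abstract}

\section{Introduction}

Since the work of Prokhorov (1956), a basic test of the accuracy of the invariance principle has been the probability that a random walk stays between two curves. Nagaev (1970) proved that for i.i.d.\ steps with a finite third moment and Lipschitz curves, the Brownian approximation of this probability has error $O(1/\sqrt n)$. Sakhanenko (1974) made the bound linear in the third moment. Two more general methods are available: strong approximation, and the substitution of a solution of the heat equation into Lindeberg's sum, which goes back to Petrovsky and Kolmogorov (see Khinchin (1933)).

In $\R^k$, the natural counterpart of an interval is a convex set. For the endpoint of the walk, Berry--Esseen bounds over all convex sets are now well understood; see Bentkus (2003, 2005), Chen and Fang (2011), Rai\v c (2019), Fang and Koike (2024), Cai, Yang and Zhang (2026), Zhilova (2026) and Ling (2026), who obtained an absolute constant. To our knowledge, whether Nagaev's theorem holds for all convex sets has remained open for every $k\ge2$. Strong approximation yields the order $n^{-1/8}$ under third moments (Borovkov (1973), Einmahl (1987)) and $\log n/\sqrt n$ under exponential moments (Zaitsev (1998)). Gobet (2000) obtained $1/\sqrt n$ for Gaussian steps in smooth domains. Limit theorems in cones were proved by Denisov and Wachtel (2015), and a Berry--Esseen bound for conditioned walks on the half line by Denisov, Tarasov and Wachtel (2024). The closest work is that of Varopoulos (2009, 2014), who compares walks with Brownian motion in a fixed Lipschitz domain, with first order errors in the convex case. As far as we are aware, those estimates require many more moments, and their constants depend on the dimension and on the geometry of the domain.

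In this paper, we prove the multivariate theorem. Let $S_i=(\xi_1+\dots+\xi_i)/\sqrt n$, where the $\xi_i$ are i.i.d.\ with mean $0$ and identity covariance matrix. Let $B$ be a standard Brownian motion, and let $A_t$ be closed convex sets moving at speed at most $L$. We show that
\begin{equation}\label{intro}
\bigl|\P(S_i\in A_{i/n},\,0\le i\le n)-\P(B_t\in A_t,\,0\le t\le1)\bigr|\le ck^{1/4}\log(2k)\,\gamma,
\end{equation}
where $\gamma=\min\{\E|\xi_1|^3,(\E|\xi_1|^4)^{1/2}\}/\sqrt n$ and $c$ depends only on $L$. Up to the factor $\log(2k)$, the whole path thus obeys the bounds that Bentkus and Fang and Koike proved for its endpoint.

Chen and Fang (2011) estimate directly the probability of being close to the boundary of a convex set, by integrating by parts against a vector field whose derivative has a sign by convexity. We need three estimates near the boundary. Their Gaussian inequality is used in a bound of order $k^{1/2}$ for the density of the Brownian exit time. A smoothed indicator, written in terms of their vector field, shows that the walk spends time $O(\rho^2)$ within distance $\rho$ of the boundary before it exits. The third is a second order inequality, which shows that the Hessian of the survival probability does not concentrate near the boundary, however many corners there are. It is this inequality that removes a factor $\log n$. Because no induction on $n$ is involved, the proof applies to martingales as well.

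Section 2 contains the concentration inequalities for Brownian motion and for the walk. Section 3 states the approximation theorem, its sharpness and some applications. These results are proved in Section 4, and the technical lemmas in Section 5.

We write $|\cdot|$ for the Euclidean (Hilbert--Schmidt) norm of a vector or tensor, and $\|\cdot\|\le|\cdot|$ for the norm of a tensor as a multilinear form. The operators $\nabla$ and $\triangle$ act on the space variable, and $\cH=\partial_t+\frac12\triangle$. Let $\phi_t$ be the $N(0,tI_{k\times k})$ density, $P_t$ the convolution with $\phi_t$, and $A^\epsilon=\{x:d(x,A)\le\epsilon\}$. The outer unit normal is $\nu$. Positive constants $c,c_0,c_1,\dots$ may depend on $L$, but not on $k$, $n$, the sets or the laws, and $c$ may change from line to line.

\section{Concentration inequalities}

We work with vectors $\xi_1,\xi_2,\dots$ adapted to a filtration $(\cF_i)$ such that, for some random variable $Y\ge0$ and all $x\ge 0$,
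\begin{equation}\label{mart}
\E(\xi_i|\cF_{i-1})=0,\quad \E(\xi_i\xi_i^t|\cF_{i-1})=I_{k\times k},\quad \P(|\xi_i|>x|\cF_{i-1})\le\P(Y>x).
\end{equation}
A finite sequence is extended by independent copies of itself. In the i.i.d.\ case we take $Y=|\xi_1|$. Put
\[
h=\frac1n,\quad t_i=ih,\quad X_i=\frac{\xi_i}{\sqrt n},\quad S_i=\sum_{j\le i}X_j,\quad \gamma=\frac{\min\{\E Y^3,(\E Y^4)^{1/2}\}}{\sqrt n}.
\]
Since $\E Y^2\ge k$, we have $k^2h\le\gamma^2$.

Nonempty closed convex sets $A_t$ have \emph{speed at most $L$} if $A_s\subset A_t^{L|s-t|}$ for all $s,t$. We call such a family \emph{regular} if it is defined for all $t\ge0$ and is constant for $t\ge2$, the sets are compact with smooth and smoothly varying boundaries, and $0$ is interior to $A_0$. In this section the family is regular. Solutions of the heat equation in $\Omega=\{(t,x):x\in A_t\}$ with smooth Dirichlet data are then smooth up to the boundary (Friedman (1964)). Let $\tau$ be the first time that $B_t$ is not interior to $A_t$, and let
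\[
\zeta=\min\{i:S_i\notin A_{t_i}\},\qquad r(t,x)=d(x,\R^k\backslash A_t).
\]
Under $\E_{t,x}$ the Brownian motion starts from $x$ at time $t$, and $\E=\E_{0,0}$.

In high dimension, $r$ is a poor measure of closeness to the boundary, since Brownian motion leaves a ball of radius $r$ in time $r^2/k$. We use instead
\[
q_\rho(t,x)=1-\E_{t,x}e^{-(\tau-t)/\rho^2},\qquad 0<\rho\le2 .
\]
This function is continuous, decreases in $\rho$ and vanishes where $r=0$. Inside $\Omega$ it satisfies $\cH q_\rho=-(1-q_\rho)/\rho^2$. The next two lemmas are proved in Section 5.

\begin{lem}\label{lq}
For $0<\rho'\le\rho\le2$,
\begin{gather}
|q_\rho(t,x)-q_\rho(t,y)|\le c|x-y|/\rho,\qquad q_\rho\le cr/\rho,\label{q1}\\
1-q_\rho\le ck\rho^2/(r\wedge1)^2,\label{q2}\\
q_\rho\le c\,\frac{\rho'}{\rho}\log\frac1{1-q_{\rho'}}.\label{q3}
\end{gather}
\end{lem}

\begin{lem}\label{lt}
There are numbers $e_\rho$, $\rho>0$, such that
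\begin{equation}\label{e}
\gamma^2/\rho\le e_\rho\le\gamma+2\gamma^2/\rho,\qquad \sum_{\rho\in2^{\mathbb Z},\ \rho\ge\gamma}e_\rho\le c\gamma,
\end{equation}
and the following holds. Fix $c_0\in(0,1]$. Suppose that $\|\nabla^4g(x+y)\|\le b/\rho^2$ for $|y|\le c_0\rho$, and that $g(x+y)$ differs from its second order Taylor polynomial at $x$ by at most $b|y|^2$ for $|y|>c_0\rho$. Then, with $c$ depending on $c_0$,
\[
\bigl|\E(g(x+X_i)|\cF_{i-1})-g(x)-\tfrac h2\triangle g(x)\bigr|\le h\gamma|\nabla^3g(x)|+chb\,e_\rho/\rho .
\]
\end{lem}

\subsection{Brownian motion}

For a closed convex set $A$ and $\epsilon>0$, let $x_0$ be the point of $A$ nearest to $x$. The vector field $f=f(A,\epsilon)$ of Chen and Fang (2011) is $x-x_0$ truncated to length $\epsilon$. It is monotone and $1$-Lipschitz, and its divergence is at least $1$ a.e.\ on $A^\epsilon\backslash A$. For a standard Gaussian vector $Z$, the Stein identity gives their inequality
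\[
\P(Z\in A^\epsilon\backslash A)\le\E\operatorname{div}f(Z)=\E Z\cdot f(Z)\le k^{1/2}\epsilon .
\]
Letting $\epsilon\to0$ gives the first bound below, for smooth compact $A$. The second comes from the divergence theorem.
\begin{equation}\label{gauss}
\int_{\partial A}\phi_t\le\Bigl(\frac kt\Bigr)^{1/2},\qquad
\int_{\partial A}(y\cdot\nu)\phi_t=\int_A\Bigl(k-\frac{|y|^2}t\Bigr)\phi_t\le(2k)^{1/2}.
\end{equation}

\begin{prop}\label{pB}
The density of $\tau$ at $t$ is at most $(2k)^{1/2}/t+L(k/t)^{1/2}$.
\end{prop}

\begin{proof}
Let $p_t$ be the density of $B_t$ on $\{\tau>t\}$. Fix $y\in A_t$, let $r=r(t,y)$, and let $\nu$ be the normal at a boundary point nearest to $y$. For $s\le t$, the set $A_s$ lies in $\{z:z\cdot\nu\le y\cdot\nu+r+L(t-s)\}$. A Brownian bridge of duration $t$ that starts and ends at distances $a$ and $b$ below a line stays below it with probability $1-e^{-2ab/t}$. Hence
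\begin{equation}\label{pt}
p_t(y)\le 2\phi_t(y)\,r\,(y\cdot\nu+r+Lt)/t .
\end{equation}
The density of $\tau$ is therefore $\frac12\int_{\partial A_t}|\partial_\nu p_t|\le\int_{\partial A_t}(y\cdot\nu/t+L)\phi_t$, and \eqref{gauss} applies.
\end{proof}

\begin{rem}
Proposition \ref{pB} implies $\E|1-\tau|^{-1/2}\le ck^{1/4}$. This is how the exponent $1/4$ enters. The sharp bound for the Gaussian perimeter of convex sets is not used.
\end{rem}

\subsection{Random walks and martingales}

\begin{lem}\label{lesc}
If $A$ is nonempty, closed and convex, $\rho\ge\gamma$ and $Nh\le6\rho^2$, then
\[
\P(S_N\notin A)\ge\P(d(B_{Nh},A)\ge\rho)-c\,\frac\gamma\rho\log\frac{2k\rho}\gamma .
\]
\end{lem}

\begin{proof}
Let $f=f(A,\rho)$ and $g=1-(1-|f|^2/\rho^2)^2$. This is a variant of the smoothed indicator of Bentkus (2003). It takes values in $[0,1]$, vanishes on $A$, and equals $1$ where $d(\cdot,A)\ge\rho$. Its gradient $4\rho^{-2}(1-|f|^2/\rho^2)f$ is bounded by $4/\rho$ and has Lipschitz constant at most $12/\rho^2$. Therefore
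\[
|P_sg-g|\le\frac{cks}{\rho^2},\quad \|\nabla^2P_sg\|\le\frac c{\rho^2},\quad |\nabla^3P_sg|\le\frac c{\rho s},\quad \|\nabla^4P_sg\|\le\frac c{\rho^2s}.
\]
For the last two bounds we let two derivatives fall on $\phi_s$; the third bound is then Bessel's inequality for the Hermite polynomials of degree two, applied to the components of $\nabla g$.

Let $s\le7\rho^2$. We have $|P_{s+h}g-P_sg-\frac h2\triangle P_sg|\le ch^2k^2/(\rho^2s)$. Together with Lemma \ref{lt} at scale $\sqrt s$ and $k^2h\le\gamma^2$, this gives
\[
|\E(P_sg(x+X_i)|\cF_{i-1})-P_{s+h}g(x)|\le ch\Bigl(\frac\gamma{\rho s}+\frac\gamma{\rho^2\sqrt s}+\frac{\gamma^2}{\rho^2s}\Bigr)\le\frac{ch\gamma}{\rho s}.
\]
Put $s_0=\gamma\rho/k\ge h$, and sum over $s=s_0+jh$, $0\le j<N$. We obtain
\[
|\E P_{s_0}g(S_N)-\E P_{s_0}g(B_{Nh})|\le c(\gamma/\rho)\log(2k\rho/\gamma).
\]
Since $|P_{s_0}g-g|\le c\gamma/\rho$, the lemma follows.
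\end{proof}

From now on $c_1$ is a sufficiently large constant, and $\delta$ is the integer power of $2$ with
\[
c_1\gamma\log(2k)\le\delta<2c_1\gamma\log(2k).
\]

\begin{prop}\label{pW}
Let $\delta\le\rho\le1$, and let $G\ge0$ be continuous on $[0,\infty)$, with $G(\infty):=0$. Then
\[
\E\sum_{i<\zeta}h\,I\bigl(q_\rho(t_i,S_i)\le\tfrac{15}{16}\bigr)\inf_{[t_i,t_i+6\rho^2]}G\le c\rho^2\,\E G(t_\zeta).
\]
\end{prop}

\begin{proof}
Choose $s=Nh\in[5\rho^2,6\rho^2]$, and suppose $q_\rho(t,x)\le15/16$. Then $\P_{t,x}(\tau\le t+4\rho^2)\ge1/16-e^{-4}>1/25$. On this event, let $\nu$ be the normal at $B_\tau$. The set $A_{t+s}$ lies in $\{z:(z-B_\tau)\cdot\nu\le6L\rho\}$, and $t+s-\tau\ge\rho^2$. By the strong Markov property,
\[
\P_{t,x}(d(B_{t+s},A_{t+s})\ge\rho)\ge2c_2,
\]
where $c_2$ does not depend on $c_1$. For $c_1$ large, the error term in Lemma \ref{lesc} is at most $c_2$. We apply that lemma conditionally on $\cF_i$, and get
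\[
\P(t_\zeta\le t_i+6\rho^2\,|\,\cF_i)\ge c_2\quad\text{on }\{i<\zeta,\ q_\rho(t_i,S_i)\le15/16\}.
\]
The left side in the proposition is thus at most $c_2^{-1}\E\bigl[G(t_\zeta)\sum_ih\,I(t_i<t_\zeta\le t_i+6\rho^2)\bigr]$, and the sum is at most $6\rho^2$.
\end{proof}

\section{Normal approximation for boundary crossing probabilities}

\begin{thm}\label{main}
Let $\xi_1,\dots,\xi_n$ be $k$-dimensional random vectors satisfying \eqref{mart}. Let $A_t$, $0\le t\le1$, be nonempty closed convex sets with speed at most $L$. Then
\begin{equation}\label{mainb}
\bigl|\P(S_i\in A_{i/n},\,0\le i\le n)-\P(B_t\in A_t,\,0\le t\le1)\bigr|\le ck^{1/4}\log(2k)\,\gamma,
\end{equation}
where $\gamma=\min\{\E Y^3,(\E Y^4)^{1/2}\}/\sqrt n$ and $c$ depends only on $L$.
\end{thm}

The simple random walk on a half line shows that the order $1/\sqrt n$ cannot be improved. Nor can the power of $k$.

\begin{prop}\label{sharp}
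There is an absolute constant $c>0$ with the following property. For every large $k$ and every $n$ that is large in terms of $k$, there are a polyhedron $A_t\equiv A$ and vectors satisfying \eqref{mart} such that $\gamma\le c^{-1}k^{-1/4}$ and the left side of \eqref{mainb} is at least $c$.
\end{prop}

\begin{rem}
We do not know whether the factor $\log(2k)$ is needed, or whether $k^{1/4}$ is needed for independent steps. We have not tracked the dependence on $L$, which is linear in Nagaev's theorem.
\end{rem}

\subsection{Applications}

Taking $A_t$ to be a fixed sublevel set, we obtain a Berry--Esseen bound for the running maximum of an arbitrary norm.

\begin{cor}
Under \eqref{mart}, for every convex function $\Phi:\R^k\to\R$,
\[
\sup_a\Bigl|\P\Bigl(\max_{0\le i\le n}\Phi(S_i)\le a\Bigr)-\P\Bigl(\max_{0\le t\le1}\Phi(B_t)\le a\Bigr)\Bigr|\le ck^{1/4}\log(2k)\,\gamma,
\]
where $c$ is an absolute constant.
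\end{cor}

For i.i.d.\ steps whose coordinates have bounded fourth moments, $\gamma=O(k/\sqrt n)$. The approximation is then valid, uniformly in $\Phi$, for $k=o(n^{2/5}/(\log n)^{4/5})$.

\begin{exa}
Consider $k$ particles with positions $x_j+a_jt_i+S_{ij}$, $1\le j\le k$. They keep their order as long as $S_i$ stays in
\[
A_t=\{y:x_1+a_1t+y_1\le\dots\le x_k+a_kt+y_k\}.
\]
This is an unbounded set with corners, moving at speed at most $|a|$. By Theorem \ref{main}, for i.i.d.\ steps with three moments the probability that the order is kept up to time $1$ equals its Brownian value up to $O(1/\sqrt n)$, uniformly in the starting positions.
\end{exa}

\section{Proofs of Theorem \ref{main} and Proposition \ref{sharp}}

For a smooth tensor field $V$, we write $V=O_\rho(b)$ on a set if, on that set,
\[
|\partial_t^l\nabla^jV|\le c_{j,l}\,b\,k^{l/2}\rho^{-j-2l}\qquad\text{for all }j,l\ge0 .
\]
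The sizes $b$ multiply under tensor and inner products, and a fixed smooth function of a scalar $O_\rho(1)$ is $O_\rho(1)$. We need three more lemmas, which are proved in Section 5. The first is an interior estimate that does not involve the dimension.

\begin{lem}\label{lb}
Fix an open interval $J$ with closure in $(0,2)$ and a compact interval $J'\subset J$, on which the constants may depend. Let $\rho\le1$ and $s\ge0$. If $|V|\le b$ and $\cH V=O_\rho(b/\rho^2)$ on $\{s\le t\le s+2\rho^2,\ q_\rho\in J\}$, then $V=O_\rho(b)$ on $\{s\le t\le s+\rho^2,\ q_\rho\in J'\}$. In particular, $q_\rho=O_\rho(1)$ on $\{q_\rho\in J'\}$.
\end{lem}

Let $T\in[1/2,2]$ and $0<\eta\le1/4$. By rescaling a fixed function, choose a smooth nondecreasing $\psi$ with $\psi(t)=0$ for $t\le T-\eta$ and $\psi(t)=1$ for $T\le t\le\infty$. Define
\[
u(t,x)=\E_{t,x}\psi(\tau),\qquad \sigma(t)=(\eta+|T-t|)^{1/2},\qquad \mu_\rho(t)=\frac1{\rho\vee\sigma(t)} .
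\]
Then $\cH u=0$ inside $\Omega$, $u=\psi(t)$ where $r=0$, and $u=1$ for $t\ge T$.

\begin{lem}\label{lu}
We have $0\le u-\psi(t)\le c\,q_{\sigma(t)}$ for $t\le4$. For $\rho\le1$ and $s\le2$,
\[
u-\psi(s)=O_\rho(\rho\mu_\rho(s))\quad\text{on }\{s\le t\le s+\rho^2,\ 0.1\le q_\rho\le0.99\}.
\]
If $\rho=1$, the condition $q_\rho\le0.99$ can be dropped.
\end{lem}

The third lemma is the second order concentration inequality. Put $r_0=r(0,0)\wedge1$.

\begin{lem}\label{lh}
If $T\ge1$ and $\rho\le r_0$, then
\[
\E\int_0^{\tau\wedge T}\bigl[\sigma^2|\nabla^2u|^2I(0.25\le q_\rho\le0.99)\bigr](t,B_t)\,dt\le ck^{3/2}(\rho/r_0)^{1/2}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\Lambda=k^{1/4}$ and $\kappa=\Lambda\delta$. We have to prove the bound $c\kappa$, so we may assume that $\kappa$ is smaller than a fixed constant. We may also assume $0\in A_0$, since otherwise both probabilities vanish.

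\emph{Step 1: reduction to regular families.}
Each $A_t$ contains a point $z_t$ with $|z_t|\le L$. For $R>3L$, the sets $A_t\cap\{|x|\le R\}$ have speed at most $3L$. Indeed, a point of $A_t$ of norm at most $R+\epsilon$ enters the ball when it is moved by at most $2\epsilon$ towards $z_t$. Both probabilities converge as $R\to\infty$, so we may assume that the sets are compact. Extend the family as a constant outside $[0,1]$, mollify its support functions in $t$ and over rotations with uniform error less than $\epsilon$, and add $\epsilon$. This produces a regular family between $A_t$ and $A_t^{2\epsilon}$ with the same bound on the speed. As the $A_t$ are closed, both probabilities converge when $\epsilon\to0$. It therefore suffices to bound $|\P(t_\zeta>1)-\P(\tau>1)|$ for a regular family.

\emph{Step 2: levels.}
Below, $\rho$ and $\rho'$ range over the powers of $2$ in $[\delta,1]$. The \emph{level} of $(t,x)\in\Omega$ is the largest such $\rho$ with $q_\rho(t,x)\ge1/2$, or $\delta$ if there is none. At level $\rho<1$, Jensen's inequality gives $1-q_\rho\ge(1-q_{2\rho})^4\ge1/16$.

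To a point $(t,x)$ of level $\rho$ we attach the cylinder $C=[t,t+h]\times\{y:|y-x|\le c_0\rho\}$. By Lemma \ref{lb}, $h|\partial_tq_\rho|\le c\gamma^2/\delta^2$ where $q_\rho\ge0.1$. In view of \eqref{q1}, we can choose $c_0$ small and $c_1$ large so that on $C$,
\begin{equation}\label{cyl}
q_\rho\le0.95\ \text{ if }\rho<1,\qquad q_\delta\ge q_\rho\ge0.49\ \text{ if }\rho>\delta .
\end{equation}
Suppose that a smooth function $V$ and a number $\mu$ satisfy
\begin{equation}\label{hyp}
V-\text{const}=O_\rho(\rho\mu)\text{ on }C,\qquad |V(t+h,x+y)-V(t+h,x)|\le c\mu|y|\text{ for }|y|>c_0\rho .
\end{equation}
We apply Lemma \ref{lt} to $V(t+h,\cdot)$ with $b=c\mu/\rho$. The Taylor remainder in time is at most $ch^2k\mu/\rho^3\le ch\mu e_\rho/\rho^2$. Hence
\begin{equation}\label{step}
\begin{split}
&\bigl|\E(V(t+h,x+X_{i+1})|\cF_i)-V(t,x)-h\cH V(t+h,x)\bigr|\\
&\qquad\le h\gamma|\nabla^3V(t+h,x)|+ch\mu e_\rho/\rho^2 .
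\end{split}
\end{equation}
To sum such errors, we define for a sequence $W=(W_i)$
\[
m_\rho(W)=\rho^{-2}\,\E\sum_{i<\zeta\wedge2n}h\,W_i\,I\bigl((t_i,S_i)\text{ has level }\rho\bigr).
\]
Inside $m_\rho$, the function $\mu_\rho$ is evaluated at $t_i$, and all other functions at $(t_{i+1},S_i)$. Proposition \ref{pW} with $G=1$ and $G=\sigma^{-8/7}$ gives
\begin{equation}\label{occ}
m_\rho(1)\le c,\qquad m_\rho(\mu_\rho^{8/7})\le c+c\,\E\sigma(t_\zeta)^{-8/7}
\end{equation}
for $\rho<1$. For $\rho=1$ these bounds are trivial.

\emph{Step 3: the Lindeberg sum.}
Assume $\eta\ge4\delta^2$. Fix a smooth nondecreasing $\chi$ that is $0$ on $(-\infty,1/8]$ and $1$ on $[1/4,\infty)$, and put
\[
\bar u=\psi(t)+\chi(q_\delta)(u-\psi(t)).
\]
This function is smooth on $[0,\infty)\times\R^k$. We check that it satisfies \eqref{hyp} with $\mu=\mu_\rho(t)$, for $t\le2$.

If $\rho>\delta$, then $\bar u=u$ on $C$ by \eqref{cyl}, and the first condition is Lemma \ref{lu}. If $\rho=\delta$, we use in addition $\chi(q_\delta)=O_\delta(1)$ and $|\psi^{(l)}|\le c_l\sigma^{-2l}$ for $l\ge1$. The second condition follows from $0\le\bar u\le1$ when $\rho>\sigma(t)/2$. Otherwise Lemma \ref{lu}, \eqref{q1}, \eqref{q3} and \eqref{cyl} give
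\[
0\le\bar u(t+h,x+y)-\psi(t+h)\le c(\rho+|y|)/\sigma(t)\quad\text{for all }y,
\]
which implies it.

At levels $\rho>\delta$ we have $\cH\bar u=0$ on $C$. At level $\delta$ we have $|\cH\bar u|\le c\mu_\delta/\delta$ on $C$, by the product rule and the bounds $|\nabla\chi(q_\delta)|\le c/\delta$ and $|\cH\chi(q_\delta)|\le c/\delta^2$. At $i=\zeta\wedge2n$ we have $\bar u(t_i,S_i)=\psi(t_\zeta)$. Also $|\bar u(0,0)-u(0,0)|\le c\delta$, by Lemma \ref{lu} and \eqref{q3}. Summing \eqref{step} over $i<\zeta\wedge2n$, we obtain
\begin{equation}\label{basic}
|\E\psi(t_\zeta)-\E\psi(\tau)|\le c\delta+c\delta\,m_\delta(\mu_\delta)+c\sum_\rho e_\rho m_\rho(\mu_\rho)+\gamma\sum_{\rho>\delta}a_\rho,
\end{equation}
where $a_\rho=m_\rho(\rho^2|\nabla^3u|)\le c\,m_\rho(\mu_\rho)$.

\emph{Step 4: concentration of the exit time of the walk.}
We first use \eqref{basic} with the crude bound $m_\rho(\mu_\rho)\le c/(\rho\vee\sqrt\eta)$. Its right side is then at most $c\delta\eta^{-1/2}\log(\sqrt\eta/\delta)$. Take $\eta=\kappa^{2/3}/\Lambda^2$, and $T=t$ or $T=t+\eta$. By Proposition \ref{pB}, the density of $\tau$ on $[1/4,2]$ is at most $c\Lambda^2$. Therefore
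\begin{equation}\label{crude}
\sup_{1/2\le t\le3/2}|\P(t_\zeta>t)-\P(\tau>t)|\le c\kappa^{2/3}\log(1/\kappa)\le c\kappa^{3/5}.
\end{equation}

For the rest of the proof, let $\eta=\kappa/\Lambda^2$ and $T\in\{1,1+\eta\}$. By \eqref{crude} and Proposition \ref{pB}, $\P(|t_\zeta-T|\le s)\le c(\Lambda^2s)^{3/5}$ for all $s\ge\eta$. As $\sigma^2\ge\eta$, it follows that $\P(1/\sigma(t_\zeta)>\lambda)\le c(\Lambda/\lambda)^{6/5}$ for all $\lambda>0$. Since $8/7<6/5$, \eqref{occ} and H\"older's inequality yield
\begin{equation}\label{mom}
m_\rho(\mu_\rho^{8/7})\le c\Lambda^{8/7},\qquad m_\rho(\mu_\rho)\le c\Lambda,\qquad a_\rho\le c\Lambda .
\end{equation}
The first three terms on the right of \eqref{basic} are thus at most $c\kappa$. The two choices of $T$ bound $I(t>1)$ from above and from below, at the cost $c\Lambda^2\eta=c\kappa$. It remains to prove
\begin{equation}\label{goal}
\sum_{\delta<\rho<1}a_\rho\le c\Lambda\log(2k).
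\end{equation}

\emph{Step 5: most levels contribute little.}
Fix $\delta<\rho<1$. Let $\tilde\chi\ge0$ be a fixed smooth function, supported in $(0.25,0.99)$ and equal to $1$ on $[0.49,0.95]$. For $t<T$ put
\[
\omega=\sigma\,\chi(\sigma^2/\rho^2)\,\tilde\chi(q_\rho),\qquad F=\rho^2\omega^2|\nabla^3u|^2,
\]
and put $F=0$ for $t\ge T$. Then $F$ is smooth, and $F=O_\rho(\rho^{-2})$ everywhere by Lemmas \ref{lb} and \ref{lu}.

The terms of $a_\rho$ with $t_{i+1}\ge T$ vanish. In those with $\sigma(t_{i+1})<\rho$ we have $\mu_\rho\ge c/\rho$, so by \eqref{mom} they contribute at most $c\Lambda(\Lambda\rho)^{1/7}$. In the remaining terms $\omega=\sigma$, so that $\rho^2|\nabla^3u|\le c\mu_\rho(\rho^2F)^{1/2}$. By H\"older's inequality, \eqref{mom} and $\rho^2F\le c$,
\begin{equation}\label{arho}
a_\rho\le c\Lambda\bigl[(\Lambda\rho)^{1/7}+m_\rho(\rho^2F)^{1/8}\bigr].
\end{equation}

We compare $m_\rho(\rho^2F)$ with its Brownian analogue by a second Lindeberg sum. Let
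\[
V(t,x)=\E_{t,x}\int_t^\tau F(s,B_s)\,ds,\qquad \bar V=\chi(q_\delta)V.
\]
Then $\cH V=-F$ inside $\Omega$. Since $F\le-c\,\cH q_\rho$, we have $0\le V\le cq_\rho$.

We claim that at a point of level $\rho'$, the function $\bar V$ satisfies \eqref{hyp} at scale $\rho'$, with $\mu=1/(\rho\vee\rho')$. For the first condition we use Lemma \ref{lb} with $b=c\rho'\mu$. If $\rho'\le\rho$, then $V\le c\rho'/\rho$ on $\{q_{\rho'}\le0.99\}$ by \eqref{q3}, and $F=O_{\rho'}(\mu/\rho')$. If $\rho'>\rho$, then $V\le c$, and \eqref{q3} shows that $F$ vanishes on $\{q_{\rho'}\ge0.1\}$ unless $\rho'\le c\rho$. So again $F=O_{\rho'}(\mu/\rho')$ on that set. The second condition follows from $0\le\bar V\le cq_\rho$, as in Step 3.

At levels above $\delta$ we have $\cH\bar V=-F$ on $C$. At level $\delta$ we have $\cH\bar V\le c/(\rho\delta)$ on $C$. Moreover, $\bar V(t_i,S_i)=0$ at $i=\zeta\wedge2n$. We sum \eqref{step}, use $m_{\rho'}(1)\le c$, and keep $F$ only at level $\rho$. This gives
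\begin{equation}\label{transfer}
m_\rho(\rho^2F)\le V(0,0)+\frac{c\delta}\rho+c\sum_{\rho'}\frac\gamma{\rho\vee\rho'}\le V(0,0)+c\Bigl(\frac\delta\rho\Bigr)^{1/2}.
\end{equation}

If $\rho>r_0$, then $V(0,0)\le cq_\rho(0,0)\le cr_0/\rho$. Suppose that $\rho\le r_0$. For any smooth function $\omega\ge0$ and tensor field $W$, the product rule and Young's inequality give
\begin{equation}\label{bern}
\cH(\omega^2|W|^2)\ge\tfrac12\omega^2|\nabla W|^2+2\omega^2W\cdot\cH W-c\bigl(|\nabla\omega|^2+\omega|\cH\omega|\bigr)|W|^2 .
\end{equation}
Our $\omega$ satisfies $|\nabla\omega|^2+\omega|\cH\omega|\le c\sigma^2\rho^{-2}I(0.25\le q_\rho\le0.99)$. Take $W=\nabla^2u$. Then $\cH W=0$, and $\omega^2|W|^2$ vanishes along the path at time $\tau\wedge T$. By Dynkin's formula and \eqref{bern}, $V(0,0)$ is at most $c$ times the expectation in Lemma \ref{lh}. So in both cases $V(0,0)\le ck^{3/2}\min(\rho/r_0,r_0/\rho)^{1/2}$.

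Combining this with \eqref{mom}, \eqref{arho} and \eqref{transfer}, we find
\[
a_\rho\le c\Lambda\min\Bigl\{1,\ (\Lambda\rho)^{1/7}+\Bigl(\frac\delta\rho\Bigr)^{1/16}+k^{3/16}\min\Bigl(\frac\rho{r_0},\frac{r_0}\rho\Bigr)^{1/16}\Bigr\}.
\]
Each of the three terms exceeds $1$ for at most $c\log(2k)$ levels, and its values at the other levels have a bounded geometric sum. This proves \eqref{goal}, and hence the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
We use random polytopes of the kind introduced by Nazarov (2003). The notation $O_P$ refers to $k\to\infty$. Let $\lambda=k^{-1/4}$ and $N=\lceil e^{\sqrt k}\rceil$. Let $v_1,\dots,v_N$ be i.i.d.\ $N(0,I_{k\times k}/k)$ and independent of $B$. Put
\[
\Phi(x)=\max_jv_j\cdot x,\qquad M=\max_{t\le1}\Phi(B_t).
\]
Choose a grid time $s$ with $\lambda^2\le1-s\le2\lambda^2$. For fixed $x$, $\Phi(x)$ is $|x|/\sqrt k$ times the maximum of $N$ independent standard normal variables. That maximum is $b+O_P(\lambda)$, where $b\sim\sqrt2/\lambda$ is deterministic. For $t\in\{s,1\}$ we have $|B_t|/\sqrt k=1+O_P(\lambda^2)$, and hence $\Phi(B_t)=b+O_P(\lambda)$. The strong Markov property gives $\P(M>a)\le2\P(\Phi(B_1)\ge a)$, so also $M=b+O_P(\lambda)$.

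Let $j^*$ maximize $v_j\cdot B_s$, and let $w=v_{j^*}/|v_{j^*}|$. By a union bound, $\max_{j\ne j^*}|v_j\cdot w|=O_P(\lambda)$ and $\max_j\bigl||v_j|-1\bigr|=O_P(\lambda)$. Let $X_i$ be the increments of $B$, except that after time $s$ the component along $w$ is replaced by $\theta_i$. Here the $\theta_i$ are i.i.d., independent of everything else, and centered with the two values $K\lambda$ and $-h/(K\lambda)$, where $K\ge4$. They have variance $h$. Given the $v_j$, \eqref{mart} holds with $Y=|Z|+\sqrt n|\theta_1|$, and $\gamma\le5K\lambda$ for large $n$.

Put $M'=\max_{i\le n}\Phi(S_i)$. With probability at least $1-2/K^2$, no $\theta_i$ with $s<t_i\le1$ is positive. On this event $v_{j^*}\cdot S_i$ decreases after time $s$, and every other $v_j\cdot S_i$ differs from $v_j\cdot B_{t_i}$ by $O_P(\lambda^2)$, uniformly. Thus $M'\le M+O_P(\lambda^2)$ on this event. Consequently there is a constant $D$, independent of $K$, such that with probability at least $1/2$,
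\[
b-D\lambda\le\Phi(B_s)\le M'\le b+D\lambda,\qquad |v_{j^*}|\ge1/2 .
\]
Independently of this, $w\cdot(B_1-B_s)\ge(4D+2)\lambda$ with probability at least some $c_3>0$ that depends only on $D$. When both events occur, $M\ge b+(D+1)\lambda$.

Let $g$ rise linearly from $0$ at $b+D\lambda$ to $1$ at $b+(D+1)\lambda$, and be constant elsewhere. For a large fixed $K$,
\[
\E g(M)-\E g(M')\ge c_3/2-2/K^2-o(1)\ge c_3/4 .
\]
Hence there are a realization of the $v_j$ and a number $a$ with $\P(M'\le a)-\P(M\le a)\ge c_3/4$. We take $A=\{\Phi\le a\}$.
\end{proof}

\section{Proofs of lemmas}

\textbf{Proof of Lemma \ref{lq}.}
Let $r=r(t,x)>0$, and let $\nu$ be the normal at a boundary point nearest to $x$. The set $A_{t+s}$ lies in $\{z:(z-x)\cdot\nu\le r+Ls\}$. The Laplace transform of the hitting time of a line gives
\[
1-q_\rho(t,x)\ge\exp\bigl(-r(L+\sqrt{L^2+2/\rho^2})\bigr),
\]
so $q_\rho\le cr/\rho$. Now run two parallel Brownian motions from $x$ and $y$ until one of them exits. At that time the other has $r\le|x-y|$, and the strong Markov property gives \eqref{q1}.

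By convexity, $A_{t+s}$ contains the ball of radius $r-Ls$ about $x$. Hence $\P_{t,x}(\tau\le t+s)\le cks/(r\wedge1)^2$. This follows from Doob's inequality if $Ls\le(r\wedge1)/2$, and is trivial otherwise. Integration against $\rho^{-2}e^{-s/\rho^2}ds$ gives \eqref{q2}.

Finally, let $V=e^{-aq_\rho}$ with $a=\epsilon\rho/\rho'$. By \eqref{q1}, $\cH V\le(a+ca^2)V/\rho^2\le V/\rho'^2$ if the constant $\epsilon$ is small. Thus $e^{-s/\rho'^2}V(s,B_s)$ is a supermartingale up to $\tau$. Since $V=1$ on the boundary, $1-q_{\rho'}\le V$, which is \eqref{q3}.

\medskip\noindent
\textbf{Proof of Lemma \ref{lt}.}
Put $U=Y/\sqrt n$ and
\[
e_\rho=h^{-1}\E\min(U^4/\rho,\rho U^2)+\gamma^2/\rho.
\]
Either $\E U^3=h\gamma$ or $\E U^4=h\gamma^2$. In the first case, \eqref{e} follows by writing the minimum as $U^3\min(U/\rho,\rho/U)$. In the second case $e_\rho\le2\gamma^2/\rho$, which also gives \eqref{e}.

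Write $X=X_i$, and take expectations involving $X$ conditionally on $\cF_{i-1}$. We claim that
\[
|\E X^{\otimes3}I(|X|\le c_0\rho)|\le h\gamma .
\]
The left side is at most $\E U^3$. The coordinates of $X/\sqrt h$ are orthonormal, so by Bessel's inequality it is also at most $(h\E U^4)^{1/2}$. This proves the claim.

The second order Taylor polynomial of $g$ at $x$, evaluated at $x+X$, has mean $g(x)+\frac h2\triangle g(x)$. The remainder equals $\frac16\nabla^3g(x)\cdot X^{\otimes3}I(|X|\le c_0\rho)$, up to an error of at most $c(b/\rho)\min(|X|^4/\rho,\rho|X|^2)$. This bound increases with $|X|$, so by \eqref{mart} its mean is at most $chb\,e_\rho/\rho$.

\medskip\noindent
\textbf{Proof of Lemma \ref{lb}.}
We use Bernstein's method, with a cutoff built from exit times; compare Thalmaier and Wang (1998). Let $\omega\in[0,1]$ be the product of a smooth cutoff in $q_\rho$, supported in $J$, and a smooth cutoff in $(t-s)/\rho^2$ that vanishes near and beyond $2$. Choose them equal to $1$ on intervals slightly larger than $J'$ and $[0,1]$. By \eqref{q1} and the equation for $q_\rho$, we have $|\nabla\omega|\le c/\rho$ and $|\cH\omega|\le c/\rho^2$.

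We combine \eqref{bern} for $W=\nabla V$ with $\cH|V|^2=|\nabla V|^2+2V\cdot\cH V$. For a large constant $K$, this gives
\[
\cH\bigl(\rho^2\omega^2|\nabla V|^2+K|V|^2\bigr)\ge-cb^2/\rho^2 .
\]
Apply Dynkin's formula until $\omega$ vanishes, which takes time at most $2\rho^2$. We get $\rho|\nabla V|\le cb$ where $\omega=1$. Repeating the argument for $\rho\nabla V,\rho^2\nabla^2V,\dots$ on shrinking intervals bounds all space derivatives. The time derivatives are obtained from $\partial_t=\cH-\frac12\triangle$ and $|\triangle W|\le k^{1/2}|\nabla^2W|$. For the last assertion, take $V=e^{-(t-s)/\rho^2}(1-q_\rho)$, which satisfies $\cH V=0$.

\medskip\noindent
\textbf{Proof of Lemma \ref{lu}.}
For $t'\ge t$,
\begin{equation}\label{psi}
0\le\psi(t')-\psi(t)\le c\min\{1,(t'-t)/\sigma(t)^2\}.
\end{equation}
Indeed, for $t\le T-2\eta$ the difference vanishes unless $t'-t\ge\sigma(t)^2/3$. For $T-2\eta<t<T$ we use $\psi'\le c/\eta$, and for $t\ge T$ the difference is $0$. Taking $t'=\tau$ proves the first assertion.

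For the second, we apply Lemma \ref{lb} to $u-\psi(s)$. If $\rho>\sigma(s)/2$, which includes the case $\rho=1$, we take $b=1\le c\rho\mu_\rho(s)$. Otherwise, for $s\le t\le s+2\rho^2$, $\sigma(t)$ is at least $\rho$ and is comparable to $\sigma(s)$. The first assertion, \eqref{q3} and \eqref{psi} then give $|u-\psi(s)|\le c\rho/\sigma(s)$ for these $t$, wherever $q_\rho\le0.999$.

\medskip\noindent
\textbf{Proof of Lemma \ref{lh}.}
By Lemma \ref{lu}, the integrand is at most $c(1-q_\rho)/\rho^2$. The expectation is therefore at most $c$, and we may assume that $k\rho$ is small. Put $s=\rho r_0\in[\rho^2,1]$. By the Markov property and \eqref{q2}, the times $t\le s$ contribute at most
\begin{equation}\label{early}
c\,\E\int_0^{\tau\wedge s}\rho^{-2}e^{-(\tau-t)/\rho^2}dt\le c\,\E e^{-\tau/s}\le ck\rho/r_0 .
\end{equation}

Let $s\le t\le T$. Where $q_\rho\le0.99$, \eqref{q2} gives $r\le ck^{1/2}\rho\le c(kt)^{1/2}$. There, by \eqref{pt},
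\begin{equation}\label{w}
p_t(y)\le ck\rho\,t^{-1/2}\Bigl(1+\frac{|y|}{\sqrt{kt}}\Bigr)\phi_t(y)\le ck\rho\,w(t,y),\qquad w:=t^{-1/2}\phi_{(1+1/k)t}.
\end{equation}
In view of \eqref{early} and \eqref{w}, it suffices to show that
\begin{equation}\label{H2}
\int_s^T\!\!\int_{A_t}w\,\sigma^2|\nabla^2u|^2\le c(k/s)^{1/2}.
\end{equation}
This is a Gaussian and parabolic version of the classical $H^2$ estimate in convex domains (Grisvard (1985), Chapter 3).

For $t\le T$, the function $Q=\sigma^2|\nabla u|^2+u^2$ satisfies $\cH Q=\sigma^2|\nabla^2u|^2$. On $\partial A_t$, Lemma \ref{lu} and \eqref{q1} give $\nabla u=-g\nu$ with $0\le g\le c/\sigma$. Since $Q=1$ at time $T$, the maximum principle yields $0\le Q\le c$.

Let $v$ be the outward speed of the boundary, so that $|v|\le L$. Let $H$ be the sum of its principal curvatures, which is nonnegative by convexity. Since $u=\psi(t)$ on the boundary, we have there
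\[
\partial_tu=\psi'+vg,\qquad \partial_{\nu\nu}u=\triangle u+Hg=-2\partial_tu+Hg .
\]
Hence
\[
\partial_\nu Q=\sigma^2\bigl(4g\psi'+4vg^2-2Hg^2\bigr)-2\psi g\le c(1+\psi').
\]
The curvature term is the only one that we cannot bound, and it has the favorable sign.

By Green's formula, the left side of \eqref{H2} equals
\[
\Bigl[\int_{A_t}wQ\Bigr]_s^T+\int_s^T\!\!\int_{A_t}Q\bigl(\tfrac12\triangle w-\partial_tw\bigr)+\int_s^T\!\!\int_{\partial A_t}\bigl(\tfrac12w\,\partial_\nu Q-\tfrac12Q\,\partial_\nu w-vwQ\bigr).
\]
The first term is at most $c$. For the second, $\int_{\R^k}(|\triangle w|+|\partial_tw|)\le ck^{1/2}t^{-3/2}$. For the third, $y\cdot\nu+Lt\ge0$ on $\partial A_t$ because $0\in A_0$, so $-Q\,\partial_\nu w\le cw(y\cdot\nu+Lt)/t$. By \eqref{gauss}, the boundary integral at time $t$ is at most $ck^{1/2}(t^{-3/2}+\psi'(t))$. Integration over $[s,T]$ gives \eqref{H2}.

\begin{thebibliography}{99}\small
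\bibitem{} Bentkus, V. (2003). On the dependence of the Berry--Esseen bound on dimension. \emph{J. Statist. Plann. Inference} \textbf{113}, 385--402.
\bibitem{} Bentkus, V. (2005). A Lyapunov-type bound in $\R^d$. \emph{Theory Probab. Appl.} \textbf{49}, 311--323.
\bibitem{} Borovkov, A. A. (1973). On the rate of convergence for the invariance principle. \emph{Theory Probab. Appl.} \textbf{18}.
\bibitem{} Cai, Z.-J., Yang, J.-C. and Zhang, Z.-S. (2026). Improved Berry--Esseen bounds for multivariate nonlinear statistics in convex distance. arXiv:2610.10022.
\bibitem{} Chen, L. H. Y. and Fang, X. (2011). Multivariate normal approximation by Stein's method: the concentration inequality approach. arXiv:1111.4073.
\bibitem{} Denisov, D., Tarasov, A. and Wachtel, V. (2024). Berry--Esseen inequality for random walks conditioned to stay positive. arXiv:2412.08502.
\bibitem{} Denisov, D. and Wachtel, V. (2015). Random walks in cones. \emph{Ann. Probab.} \textbf{43}, 992--1044.
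\bibitem{} Einmahl, U. (1987). A useful estimate in the multidimensional invariance principle. \emph{Probab. Theory Related Fields} \textbf{76}, 81--101.
\bibitem{} Fang, X. and Koike, Y. (2024). Large-dimensional central limit theorem with fourth-moment error bounds on convex sets and balls. \emph{Ann. Appl. Probab.} \textbf{34}. arXiv:2009.00339.
\bibitem{} Friedman, A. (1964). \emph{Partial Differential Equations of Parabolic Type}. Prentice-Hall.
\bibitem{} Gobet, E. (2000). Weak approximation of killed diffusion using Euler schemes. \emph{Stochastic Process. Appl.} \textbf{87}, 167--197.
\bibitem{} Grisvard, P. (1985). \emph{Elliptic Problems in Nonsmooth Domains}. Pitman.
\bibitem{} Khinchin, A. (1933). \emph{Asymptotische Gesetze der Wahrscheinlichkeitsrechnung}. Springer.
\bibitem{} Ling, Z. (2026). The multivariate Berry--Esseen theorem with an absolute constant. arXiv:2611.02195.
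\bibitem{} Nagaev, S. V. (1970). On the speed of convergence in a boundary problem I, II. \emph{Theory Probab. Appl.} \textbf{15}.
\bibitem{} Nazarov, F. (2003). On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure. \emph{Lecture Notes in Math.} \textbf{1807}, 169--187.
\bibitem{} Prokhorov, Yu. V. (1956). Convergence of random processes and limit theorems in probability theory. \emph{Theory Probab. Appl.} \textbf{1}, 157--214.
\bibitem{} Rai\v c, M. (2019). A multivariate Berry--Esseen theorem with explicit constants. \emph{Bernoulli} \textbf{25}, 2824--2853.
\bibitem{} Sakhanenko, A. I. (1974). On the speed of convergence in a boundary problem. \emph{Theory Probab. Appl.} \textbf{19}.
\bibitem{} Thalmaier, A. and Wang, F.-Y. (1998). Gradient estimates for harmonic functions on regular domains in Riemannian manifolds. \emph{J. Funct. Anal.} \textbf{155}, 109--124.
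\bibitem{} Varopoulos, N. Th. (2009). The discrete and classical Dirichlet problem. \emph{Milan J. Math.} \textbf{77}.
\bibitem{} Varopoulos, N. Th. (2014). The central limit theorem in Lipschitz domains. \emph{Boll. Unione Mat. Ital.} \textbf{7}.
\bibitem{} Zaitsev, A. Yu. (1998). Multidimensional version of the results of Koml\'os, Major and Tusn\'ady for vectors with finite exponential moments. \emph{ESAIM Probab. Statist.} \textbf{2}, 41--108.
\bibitem{} Zhilova, M. (2026). Sharp and explicit Berry--Esseen inequalities over convex sets. arXiv:2611.13106.
\end{thebibliography}

\end{document}
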